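\documentclass[12pt,a4paper]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\up}{up}
\DeclareMathOperator{\side}{side}

\begin{document}

\title{An induced Ramsey theorem for signotopes\\ and polynomial bounds for binary predicates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Signotopes of rank $r$ are the elements of the higher Bruhat orders. For $r=3$ they describe generalized point sets or, dually, simple arrangements of pseudolines.
We prove that for every signotope $Q$ of rank $r$ and every $k$ there is a signotope $P$ of rank $r$ such that every $k$-coloring of the $(r-1)$-element subsets of $P$ is constant on some induced copy of $Q$.
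Conversely, signotopes are the only uniform oriented matroids with this property.
In particular, all generalized point sets are Ramsey for colorings of pairs, although the analogous statement for point sets is false.
This solves a problem of Balko, Kyn\v{c}l, Langerman, and Pilz.

The same authors asked about the largest number $h(k)$ of points for which $k$ values on ordered pairs suffice to determine the orientations of triples locally.
They showed that $h(k)$ is finite and at least $\Omega(k^{3/2})$.
We prove $\Omega(k^2)\le h(k)\le O(k^4)$, so such an encoding of $n$ points needs $\Theta(\log n)$ bits per pair.
\end{abstract}

%========================================================================
\section{Introduction}
\label{sec-introduction}

This paper deals with two questions about colorings of pairs of points.
The first is which configurations must appear with all pairs in one color whenever a suitable larger configuration is colored.
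The second is how many colors are needed if the colors on the sides of a triangle are to determine its orientation.

We write $[n]=\{1,\dots,n\}$.
For a set $X$, the symbols $\binom{X}{p}$ and $(X)_p$ stand for the sets of unordered and of ordered $p$-tuples of distinct elements of $X$.
A \emph{$k$-coloring} is a map to a set of size $k$, and a set on which it is constant is \emph{monochromatic}.
A \emph{point set} is a finite subset of the plane with distinct $x$-coordinates and no three points on a line.
Its \emph{order type} is the information given by the orientations of all its triples.

Let $r\ge 2$.
An \emph{$r$-signotope} is a finite linearly ordered set $Q$ with a function $\sigma\colon\binom{Q}{r}\to\{-1,1\}$ such that, for every subset $X=\{x_1<\dots<x_{r+1}\}$ of $Q$, the sequence
\[\sigma(X\setminus\{x_1\}),\ \sigma(X\setminus\{x_2\}),\ \dots,\ \sigma(X\setminus\{x_{r+1}\})\]
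changes sign at most once.
A point set, ordered from left to right and equipped with the orientations of its triples, is a $3$-signotope.
More generally, the $3$-signotopes are exactly the signatures of \emph{generalized point sets}, in which pairs of points are joined by pseudolines instead of lines~\cite{bfk15,felsnerWeil01}.
In the dual picture they are simple arrangements of pseudolines, and pairs correspond to crossings.
For general $r$, signotopes are the elements of the higher Bruhat orders of Manin and Schechtman~\cite{maninSchechtman89,ziegler93}.
They describe arrangements of pseudohyperplanes in $\mathbb{R}^{r-1}$ whose vertices correspond to the $(r-1)$-element subsets~\cite{felsnerWeil01}.

Let $P$ and $Q$ be $r$-signotopes.
A subset $Q'$ of $P$ is a \emph{copy} of $Q$ if $|Q'|=|Q|$ and the increasing bijection from $Q$ to $Q'$ preserves all signs.
We call $Q$ \emph{$(k,p)$-Ramsey} if there is an $r$-signotope $P$, a \emph{host}, such that for every $k$-coloring of $\binom{P}{p}$ some copy $Q'$ of $Q$ has $\binom{Q'}{p}$ monochromatic.
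For $r=3$ this property is called \emph{ordered $(k,p)$-Ramsey} in~\cite{bklp17}.

%-------------------------------------------------------------------------
\subsection{Ramsey properties of point sets}

Ne\v{s}et\v{r}il and Valtr~\cite{nesetrilValtr94,nesetrilValtr98} studied the version in which the host is a point set and a copy is a subset with the same order type.
They showed that every point set is Ramsey for colorings of points, but that some point sets are not Ramsey for $2$-colorings of pairs.
Balko, Kyn\v{c}l, Langerman, and Pilz~\cite{bklp17} proved the Ramsey property for pairs for the \emph{decomposable} point sets, a recursively defined family modeled on the Erd\H{o}s--Szekeres construction.

The negative result of Ne\v{s}et\v{r}il and Valtr uses Euclidean distances, which generalized point sets do not have.
This led to the following question.

\begin{problem}[{\cite[Section~8.2]{bklp17}}]
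\label{prob-generalized}
Does some generalized point set fail to be $(2,2)$-Ramsey when all generalized point sets are allowed as hosts?
\end{problem}

As noted in~\cite{bklp17}, the Ne\v{s}et\v{r}il--R\"{o}dl theorem~\cite{nesRod83} does not answer it.
That theorem gives an ordered hypergraph as a host, but nothing forces this hypergraph to satisfy the condition on sign changes.

%-------------------------------------------------------------------------
\subsection{Binary predicates}

A \emph{binary predicate} with a finite codomain $Z$ assigns a function $\Gamma_P\colon (P)_2\to Z$ to every point set $P$.
It \emph{encodes order types} if every bijection between two point sets that preserves these functions also preserves the orientations of triples.
A function $\Gamma\colon(P)_2\to Z$ is \emph{locally consistent} if the triples $(a_1,a_2,a_3)$ and $(b_1,b_2,b_3)$ have the same orientation whenever they form distinct subsets of $P$ and $\Gamma(a_i,a_j)=\Gamma(b_i,b_j)$ for all $i\ne j$.

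Let $h(k)$ be the largest $n$ for which some binary predicate with codomain of size $k$ encodes the order types of $n$-point sets and is locally consistent on each of them.
The main application in~\cite{bklp17} is that $h(k)$ is finite.
The proof goes through the Ramsey theorem for decomposable sets, and no explicit upper bound is stated.
The same paper gives the lower bound $h(k)\ge\Omega(k^{3/2})$ and asks for the growth rate of $h$~\cite[Section~8.3]{bklp17}.

%========================================================================
\section{Our results}
\label{sec-results}

Our main result is an induced Ramsey theorem for all signotopes of all ranks.

\begin{theorem}
\label{thm-main}
Let $r\ge2$ and $k\ge1$ be integers and let $Q$ be an $r$-signotope.
There is an $r$-signotope $P$ with the following property.
For every $k$-coloring of the nonempty subsets of $P$ with fewer than $r$ elements, there is a copy $Q'$ of $Q$ in $P$ such that $\binom{Q'}{p}$ is monochromatic for every $p\in[r-1]$.
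\end{theorem}

The case $r=3$ shows that the answer to Problem~\ref{prob-generalized} is negative.

\begin{corollary}
\label{cor-generalized}
Every generalized point set is $(k,2)$-Ramsey for every positive integer~$k$.
\end{corollary}

Dually, every simple pseudoline arrangement has a host in which any $k$-coloring of the crossings is constant on an isomorphic subarrangement.
The corollary applies in particular to the point sets of Ne\v{s}et\v{r}il and Valtr, for which no host can be realized by straight lines.

Theorem~\ref{thm-main} leads to a complete classification.

\begin{corollary}
\label{cor-classification}
Let $k\ge2$ and $p\ge1$.
An $r$-signotope with more than $p$ elements is $(k,p)$-Ramsey if and only if $p<r$ or all its signs are equal.
\end{corollary}

One may also ask the question for abstract order types in any dimension, that is, for uniform oriented matroids.
The hosts are then uniform oriented matroids of the same rank; see Section~\ref{sec-classification} for the definitions.
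It turns out that the Ramsey property characterizes signotopes.

\begin{theorem}
\label{thm-matroids}
Let $k\ge 2$ and $r\ge2$.
A uniform oriented matroid of rank $r$ is $(k,r-1)$-Ramsey if and only if its elements can be ordered so that the signs of the increasing $r$-tuples form a signotope.
\end{theorem}

Our last result shows that $h$ grows polynomially.

\begin{theorem}
\label{thm-predicates}
There are constants $c,C>0$ such that $ck^2\le h(k)\le Ck^4$ for every positive integer $k$.
\end{theorem}

Thus the number of bits per ordered pair that a locally consistent predicate needs for $n$ points lies between $\frac14\log_2 n-O(1)$ and $\frac12\log_2 n+O(1)$.
The upper bound on $h(k)$ comes from an explicit point set, and its proof uses no Ramsey theory.
We do not determine the exact exponent.

We prove Theorem~\ref{thm-main} in Section~\ref{sec-main}, Corollary~\ref{cor-classification} and Theorem~\ref{thm-matroids} in Section~\ref{sec-classification}, and Theorem~\ref{thm-predicates} in Section~\ref{sec-predicates}.
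Section~\ref{sec-final} lists some open problems.

%========================================================================
\section{Proof of Theorem~\ref{thm-main}}
\label{sec-main}

We first describe the plan for $r=3$.
We work with degenerate configurations whose points lie on $N$ vertical lines, called columns.
We construct one such configuration that contains a copy of $Q$ over every set of $|Q|$ columns, and in which the pseudoline through any two points of such a copy has a point in every column.
In a high lexicographic power of this configuration, the Hales--Jewett theorem finds a copy of it in which the color of a relevant pair depends only on its two columns.
Ramsey's theorem, applied to the columns, then gives a monochromatic copy of $Q$.

Several ingredients have well-known relatives.
The Hales--Jewett theorem is used as in the proofs of Gallai's theorem and of the partite lemma of Ne\v{s}et\v{r}il and R\"{o}dl~\cite{nesRod89}.
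Our product is the composition of sign vectors from oriented matroid theory~\cite{blswz99}.
Lemma~\ref{lem-sweep} is a degenerate version of the sweeping theorem of Felsner and Weil~\cite{felsnerWeil01}.
Extending a signotope by cutting a sweep, after a rotation, is the method of Bergold, Felsner, and Scheucher~\cite{bfs23}.
We prove everything that we need about these notions.

%-------------------------------------------------------------------------
\subsection{Frames}

Fix $r\ge2$.
Let $B$ be the union of disjoint finite linearly ordered sets $B_1,\dots,B_N$, called \emph{columns}, some of which may be empty.
The elements of $B$ are \emph{points}.
We write $a<b$ if $a\in B_v$ and $b\in B_w$ with $v<w$.
We write $a\lhd b$ if $a$ and $b$ lie in the same column and $a$ precedes $b$ in it.
For points in the same column, $\up(a,b)$ equals $1$, $0$, or $-1$ according to whether $a\lhd b$, $a=b$, or $b\lhd a$.

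A set $S\subseteq B$ is \emph{transversal} if it has at most one point in each column.
A point \emph{avoids} $S$ if its column is disjoint from $S$.
We put
\[\pi_S(a)=(-1)^{|\{s\in S\,:\,s>a\}|}.\]
To shorten the formulas, we write $Sa$ for $S\cup\{a\}$, $Sab$ for $S\cup\{a,b\}$, and so on.

Let $\sigma$ be a function from the transversal $r$-sets to $\{-1,0,1\}$.
For a transversal $(r-2)$-set $S$ and points $a,b$ that avoid $S$, define
\[
\langle a,b\rangle_S=
\begin{cases}
\sigma(Sab) & \text{if } a<b,\\
-\sigma(Sab) & \text{if } b<a,\\
\pi_S(a)\up(a,b) & \text{if $a$ and $b$ lie in the same column.}
\end{cases}
\]
Note that $\langle b,a\rangle_S=-\langle a,b\rangle_S$.
We call $B$, together with $\sigma$, a \emph{frame} of \emph{width} $N$ if for every such $S$ there is a real function $\rho_S$ on the points avoiding $S$ with
\begin{equation}
\label{eq-frame}
\langle a,b\rangle_S=\sgn\bigl(\rho_S(b)-\rho_S(a)\bigr).
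\end{equation}
The model to keep in mind is a set of points on $N$ vertical lines.
There, $\rho_S(a)$ is the coefficient of $x^{r-2}$ in the polynomial of degree at most $r-2$ whose graph passes through $Sa$.
For $r=3$ it is the slope of a line.

We say that three signs are \emph{balanced} if they are the signs of three real numbers with sum zero.
This means that they are all zero or include both $1$ and $-1$.
A function $\rho_S$ satisfying~\eqref{eq-frame} exists if and only if
\begin{equation}
\label{eq-balanced}
\langle a,b\rangle_S,\ \langle b,c\rangle_S,\ \langle c,a\rangle_S \text{ are balanced for all distinct $a,b,c$ avoiding $S$.}
\end{equation}
Indeed, \eqref{eq-balanced} clearly follows from~\eqref{eq-frame}, and it implies that the total relation $\langle a,b\rangle_S\ge0$ is transitive.

If $a<b<c$ and $X=Sabc$, then the three signs in~\eqref{eq-balanced} are $\sigma(X\setminus\{c\})$, $\sigma(X\setminus\{a\})$, and $-\sigma(X\setminus\{b\})$.
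A sequence of nonzero signs changes sign at most once if and only if it has no alternating subsequence of length three.
Hence \emph{the $r$-signotopes are exactly the frames with at most one point in each column and with no zero sign.}

Let $T$ be a transversal $(r-1)$-set in a frame and let $u$ be any point.
The following sign says whether $u$ is above, on, or below the curve through $T$:
\[
\side(u,T)=
\begin{cases}
\pi_T(u)\,\sigma(Tu) & \text{if $u$ avoids $T$},\\
\up(t,u) & \text{if $t\in T$ lies in the column of $u$.}
\end{cases}
\]
By checking the cases $a<u$, $u<a$, and the case of a common column, we get
\begin{equation}
\label{eq-side}
\side(u,Sa)=\pi_S(u)\,\langle a,u\rangle_S\qquad\text{for all $a,u$ avoiding $S$.}
\end{equation}
We will also use the following monotonicity:
\begin{equation}
\label{eq-monotone}
\text{if } u\lhd u', \text{ then } \side(u,T)=-1 \text{ or } \side(u',T)=1.
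\end{equation}
This is obvious if $T$ meets the column of $u$.
Otherwise write $T=Sa$ and $\pi=\pi_S(u)$.
By~\eqref{eq-frame} we have $\pi\rho_S(u)<\pi\rho_S(u')$.
By~\eqref{eq-side}, the two sides in~\eqref{eq-monotone} are the signs of $\pi\rho_S(u)-\pi\rho_S(a)$ and $\pi\rho_S(u')-\pi\rho_S(a)$, and the claim follows.

The first lemma says that every frame can be perturbed to a signotope.

\begin{lemma}
\label{lem-completion}
Let $B$ be a frame, ordered first by columns and then by $\lhd$.
There is an $r$-signotope $\hat\sigma$ on $B$ such that $\hat\sigma(X)=\sigma(X)$ for every transversal $r$-set $X$ with $\sigma(X)\ne0$.
\end{lemma}
\begin{proof}
If $X$ is transversal, let $\hat\sigma(X)=1$ when $\sigma(X)\ge0$, and $\hat\sigma(X)=-1$ otherwise.
If $X$ is not transversal, consider the last column that contains at least two points of $X$.
Let $\hat\sigma(X)=(-1)^j$, where $j$ is the number of points of $X$ in later columns.

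Let $X=\{x_1,\dots,x_{r+1}\}$ be listed in increasing order and put $s_l=\hat\sigma(X\setminus\{x_l\})$.
Suppose first that $X$ is transversal.
Take $a<b<c$ in $X$ and let $S=X\setminus\{a,b,c\}$.
If the signs $\hat\sigma(Sab)$, $\hat\sigma(Sac)$, $\hat\sigma(Sbc)$ alternated, we would have
\[\rho_S(a)\le\rho_S(b)\le\rho_S(c)<\rho_S(a)\quad\text{or}\quad \rho_S(a)>\rho_S(b)>\rho_S(c)\ge\rho_S(a).\]
Both are impossible, so $s_1,\dots,s_{r+1}$ changes sign at most once.

Now suppose that $X$ is not transversal.
Let $i$ be the largest index with $x_i\lhd x_{i+1}$ and let $s=(-1)^{r-i}$.
Then $s_l=s$ for $l<i$ and $s_l=-s$ for $l>i+1$.
It thus suffices to exclude the case $(s_i,s_{i+1})=(-s,s)$.
The sets $X\setminus\{x_i\}$ and $X\setminus\{x_{i+1}\}$ meet each column in the same number of points.
If they are not transversal, then $s_i=s_{i+1}$.
If they are, put $T=X\setminus\{x_i,x_{i+1}\}$.
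Then $\side(x_i,T)=s\,\sigma(X\setminus\{x_{i+1}\})$ and $\side(x_{i+1},T)=s\,\sigma(X\setminus\{x_i\})$, and~\eqref{eq-monotone} gives $s_{i+1}=-s$ or $s_i=s$.
\end{proof}

Let $B^1,\dots,B^m$ be frames of width $N$.
Their \emph{product} has the columns $B^1_v\times\dots\times B^m_v$, each ordered lexicographically.
For a transversal set $X$ in the product, let $X^j\subseteq B^j$ be the set of $j$th coordinates of its points.
If $|X|=r$, we define $\sigma(X)$ as the first nonzero term of $\sigma(X^1),\dots,\sigma(X^m)$, and as $0$ if there is none.

A \emph{flat section} of a frame is a set $F$ with exactly one point $F(v)$ in each column $v$ such that $\sigma$ vanishes on all $r$-subsets of $F$.

\begin{lemma}
\label{lem-product}
The product of frames $B^1,\dots,B^m$ of width $N$ is a frame.
Moreover, let $L\subseteq[m]$ be nonempty, let $B^j$ be the same frame $A$ for all $j\in L$, and let $F^j$ be a flat section of $B^j$ for each $j\notin L$.
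For $u\in A_v$, let $\varphi(u)$ be the point with $j$th coordinate $u$ if $j\in L$ and $F^j(v)$ if $j\notin L$.
Then $\varphi$ is injective, preserves columns and signs, and maps flat sections to flat sections.
\end{lemma}
\begin{proof}
In the product, $\langle a,b\rangle_S$ is the first nonzero term among the signs $\langle a^j,b^j\rangle_{S^j}$, or $0$ if they all vanish.
For points in different columns this is the definition of $\sigma$, and for points in one column it is the definition of the lexicographic order.
Hence~\eqref{eq-frame} holds for any $\rho_S$ that orders the points as the vectors $(\rho_{S^j}(a^j))_{j\in[m]}$ are ordered lexicographically.
For the second part, let $X$ be a transversal $r$-set in $A$.
The $j$th term in the definition of $\sigma(\varphi(X))$ is $\sigma(X)$ for $j\in L$ and $0$ for $j\notin L$, so $\sigma(\varphi(X))=\sigma(X)$.
The remaining claims are immediate.
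\end{proof}

%-------------------------------------------------------------------------
\subsection{Adding flat sections}

We now show that a frame can be extended so that a given transversal $(r-1)$-set lies in a flat section.
The first step is to order all curves by their height far to the right.

\begin{lemma}
\label{lem-sweep}
For every frame $B$ of width $N$ there is a real function $\lambda$ on the transversal $(r-1)$-sets with the following properties.
\begin{enumerate}[label=(\roman*)]
\item\label{item-sweep1} For every transversal $(r-2)$-set $S$ and all points $a,b$ avoiding $S$, we have $\sgn(\lambda(Sb)-\lambda(Sa))=\langle a,b\rangle_S$.
\item\label{item-sweep2} If $\side(u,T)>\side(u,T')$ for some $u\in B_N$, then $\lambda(T)<\lambda(T')$.
\end{enumerate}
\end{lemma}
\begin{proof}
List the points of $B$ column by column, starting with $B_N$ and ending with $B_1$.
For a transversal $(r-1)$-set $T$ and a point $u$, let $z(u,T)$ be the number of points $u'>u$ with $\side(u',T)=0$, and put
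\[\kappa_u(T)=-(-1)^{z(u,T)}\side(u,T).\]
Choose $\lambda$ so that it orders the sets $T$ in the same way as the vectors $\kappa(T)=(\kappa_u(T))_{u\in B}$ are ordered lexicographically with respect to our list.
Equal vectors get equal values.

For $u\in B_N$ we have $\kappa_u(T)=-\side(u,T)$.
By~\eqref{eq-monotone}, the sequence of the signs $\side(u,T)$ along $B_N$ is nondecreasing and has at most one zero.
Any two such sequences are comparable coordinatewise, which gives~\ref{item-sweep2}.

For~\ref{item-sweep1}, note that $\side(u,Sa)=\side(u,Sb)$ whenever the column of $u$ meets $S$.
If $\rho_S(a)=\rho_S(b)$, then by~\eqref{eq-side} this equality holds for all other points $u$ too, and so $\lambda(Sa)=\lambda(Sb)$.

By symmetry, it remains to consider the case $\rho_S(a)<\rho_S(b)$.
Let $u$ be the first point in the list with $\side(u,Sa)\ne\side(u,Sb)$.
It exists because $a$ has this property, and it avoids $S$.
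The vectors $\kappa(Sa)$ and $\kappa(Sb)$ agree at all points listed before $u$.

If $u'>u$ and one of $\side(u',Sa)$ and $\side(u',Sb)$ is zero, then both are.
Such a point $u'$ cannot avoid $S$, since that would give $\rho_S(a)=\rho_S(u')=\rho_S(b)$.
Hence $u'\in S$.
Conversely, both sides vanish at every point of $S$.
Therefore $(-1)^{z(u,Sa)}=(-1)^{z(u,Sb)}=\pi_S(u)$, and~\eqref{eq-side} gives
\[\kappa_u(Sa)=\sgn(\rho_S(a)-\rho_S(u))\le\sgn(\rho_S(b)-\rho_S(u))=\kappa_u(Sb).\]
These two signs are different by the choice of $u$, so $\lambda(Sa)<\lambda(Sb)$.
\end{proof}

An \emph{extension} of a frame is a frame of the same width obtained by inserting new points into the columns, while keeping the order of the old points and the signs of their $r$-sets.

\begin{lemma}
\label{lem-extension}
Let $I$ be a transversal $(r-1)$-set in a frame $B$ of width $N$, and let $B_v$ be a column disjoint from $I$.
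Some extension of $B$ has a point $e$ in column $v$ with $\sigma(Ie)=0$.
\end{lemma}
\begin{proof}
We first reduce to the case $v=N$.
To \emph{rotate} $B$, move the first column to the end, reverse its order if $r$ is odd, and negate $\sigma$ on all $r$-sets that meet it.
Consider the effect on $\langle a,b\rangle_S$.

If $S$ meets the moved column, then all values $\sigma(Sab)$ and $\pi_S(a)$ are negated, so all values $\langle a,b\rangle_S$ are negated.
If $S$ does not meet the moved column, then no value $\langle a,b\rangle_S$ changes.
Indeed, if exactly one of $a$ and $b$ is moved, then both their order and $\sigma(Sab)$ are reversed.
If both are moved, then $\pi_S(a)$ and $\up(a,b)$ are both multiplied by $(-1)^r$.

Thus rotation and its inverse take frames to frames, and they preserve zero signs.
We can therefore rotate until the given column is the last one, extend, and rotate back.

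So let $v=N$.
We may assume that $\side(u,I)\neq0$ for all $u\in B_N$, as otherwise an old point can serve as $e$.
By~\eqref{eq-monotone}, we can insert a new point $e$ into $B_N$ so that $\up(e,u)=\side(u,I)$ for every old point $u\in B_N$.
Let $\lambda$ be given by Lemma~\ref{lem-sweep} for the old frame.
For every transversal $(r-1)$-set $T$ disjoint from the last column, define
\[\sigma(Te)=\sgn\bigl(\lambda(I)-\lambda(T)\bigr).\]
In particular, $\sigma(Ie)=0$.
We verify the frame condition for each transversal $(r-2)$-set $S$.
If $S$ contains an old point of the last column, then nothing has changed.

Suppose that $S$ is disjoint from the last column.
Set $\rho_S(a)=\lambda(Sa)$ for the old points $a$ avoiding $S$, and $\rho_S(e)=\lambda(I)$.
Then~\eqref{eq-frame} holds for two old points by Lemma~\ref{lem-sweep}\ref{item-sweep1}, and for $a<e$ by the definition of $\sigma(Sae)$.
For an old point $a\in B_N$ we have $\side(a,Sa)=0$, so Lemma~\ref{lem-sweep}\ref{item-sweep2} gives
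\[\sgn(\lambda(I)-\lambda(Sa))=-\side(a,I)=\up(a,e)=\langle a,e\rangle_S.\]

Finally, suppose that $S=Re$ with $|R|=r-3$.
For points $a,b$ that avoid $S$ and lie in different columns, put $\lambda_{ab}=\lambda_{ba}=\lambda(Rab)-\lambda(I)$.
Then $\langle a,b\rangle_S=-\sgn\lambda_{ab}$ if $a<b$.
We check~\eqref{eq-balanced}, which does not depend on the order in which the three points are named.
It is trivial if they lie in one column.

If $a<b<c$, then Lemma~\ref{lem-sweep}\ref{item-sweep1}, applied to $Ra$ and to $Rc$, gives
\[\sgn(\lambda_{ac}-\lambda_{ab})=\sigma(Rabc)=\sgn(\lambda_{bc}-\lambda_{ac}).\]
Hence $\lambda_{ac}=\mu\lambda_{ab}+(1-\mu)\lambda_{bc}$ for some $\mu\in(0,1)$.
The signs in~\eqref{eq-balanced} are those of $-\mu\lambda_{ab}$, $-(1-\mu)\lambda_{bc}$, and $\lambda_{ac}$, so they are balanced.

If $a\lhd b$ and $c$ lies in another column, let $\delta=1$ if $c>a$ and $\delta=-1$ if $c<a$.
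Lemma~\ref{lem-sweep}\ref{item-sweep1}, applied to $Rc$, gives
\[\sgn(\lambda_{bc}-\lambda_{ac})=\pi_{Rc}(a)=-\delta\,\pi_R(a)=\delta\,\pi_S(a)=\delta\,\langle a,b\rangle_S.\]
The signs in~\eqref{eq-balanced} are thus those of $\delta(\lambda_{bc}-\lambda_{ac})$, $-\delta\lambda_{bc}$, and $\delta\lambda_{ac}$.
Again they are balanced.
\end{proof}

\begin{lemma}
\label{lem-section}
Every transversal $(r-1)$-set $I$ in a frame is contained in a flat section of some extension of the frame.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem-extension} successively to all columns disjoint from $I$.
We obtain a set $F\supseteq I$ with one point in each column such that $\sigma(Iu)=0$ for all $u\in F\setminus I$.
Call a set $T\in\binom{F}{r-1}$ \emph{good} if $\sigma(Tu)=0$ for all $u\in F\setminus T$.
If $T=St$ is good, then $\rho_S$ is constant on $F\setminus S$, and so $St'$ is good for every $t'\in F\setminus S$.
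The set $I$ is good, and every set in $\binom{F}{r-1}$ can be reached from it by exchanging one point at a time.
Hence all these sets are good and $F$ is flat.
\end{proof}

%-------------------------------------------------------------------------
\subsection{The host}

We use the Hales--Jewett theorem~\cite{halesJewett63} in the following form.
For every finite alphabet $\Sigma$ and every number of colors there is an $m$ with this property.
For every coloring of $\Sigma^m$ there are a nonempty set $L\subseteq[m]$ and letters $F^j\in\Sigma$ for $j\notin L$ such that all words that have $F^j$ in each position $j\notin L$, and one common letter in all positions of $L$, have the same color.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $n=|Q|$.
We may assume that $n\ge r$, since a smaller $Q$ is contained in every signotope with $r$ elements.
By Ramsey's theorem~\cite{ramsey30}, there is an $N$ such that for every $k$-coloring of the nonempty subsets of $[N]$ with fewer than $r$ elements, there is a set $J\in\binom{[N]}{n}$ on which the color of such a subset depends only on its size.

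For $J\in\binom{[N]}{n}$, place the elements of $Q$, in their order, into the columns indexed by $J$, and leave the other columns empty.
This is a frame of width $N$.
Apply Lemma~\ref{lem-section} to all $(r-1)$-subsets of $Q$, one after another, and call the resulting frame $B^J$.
It has at least one flat section.

Let $A$ be the product of all the frames $B^J$, taken in any order.
We apply Lemma~\ref{lem-product} with $L$ consisting of the single factor $B^J$, using arbitrary flat sections of the other factors.
It shows that for every $J$ the frame $A$ contains a transversal set $Q^J$ such that
\begin{enumerate}[label=(\alph*)]
\item\label{item-a} $Q^J$ occupies the columns indexed by $J$ and has the same signs as $Q$, and
\item\label{item-b} every subset of $Q^J$ with fewer than $r$ points lies in a flat section of $A$.
\end{enumerate}

Let $\Sigma$ be the set of all flat sections of $A$, and let $m$ be given by the Hales--Jewett theorem for the alphabet $\Sigma$ and $k^{2^N}$ colors.
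Let $P$ be the signotope obtained by applying Lemma~\ref{lem-completion} to the product of $m$ copies of $A$.

Let $c$ be a $k$-coloring of the nonempty subsets of $P$ with fewer than $r$ elements.
A word $w=(w_1,\dots,w_m)\in\Sigma^m$ determines the point $w(v)=(w_1(v),\dots,w_m(v))$ of $P$ in each column $v$.
We color $w$ by the function
\[K\mapsto c(\{w(v):v\in K\}),\qquad K\subseteq[N],\ 1\le|K|<r.\]
There are at most $k^{2^N}$ such functions.
Let $L$ and the letters $F^j$ be given by the Hales--Jewett theorem, let $\gamma$ be the common color of the corresponding words, and let $\varphi\colon A\to P$ be the map from Lemma~\ref{lem-product}.

If $F\in\Sigma$ and $w$ is the word with $F$ in the positions of $L$ and $F^j$ elsewhere, then $\varphi(F(v))=w(v)$ for all $v$.
Therefore, if a nonempty set $T$ with fewer than $r$ points lies in a flat section of $A$ and occupies the columns indexed by $K$, then
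\begin{equation}
\label{eq-color}
c(\varphi(T))=\gamma(K).
\end{equation}

By the choice of $N$, there is a set $J\in\binom{[N]}{n}$ such that $\gamma(K)$ depends only on $|K|$ for $K\subseteq J$.
Let $Q'=\varphi(Q^J)$.
By~\ref{item-a} and Lemma~\ref{lem-product}, the set $Q'$ is transversal and has the same signs as $Q$.
These signs are nonzero, so Lemma~\ref{lem-completion} keeps them, and $Q'$ is a copy of $Q$ in $P$.
By~\ref{item-b} and~\eqref{eq-color}, the set $\binom{Q'}{p}$ is monochromatic for every $p\in[r-1]$.
\end{proof}

%========================================================================
\section{Proofs of Corollary~\ref{cor-classification} and Theorem~\ref{thm-matroids}}
\label{sec-classification}

The negative part of the corollary uses the same kind of coloring as the argument for point sets in~\cite[Section~8.1]{bklp17}.

\begin{proof}[Proof of Corollary~\ref{cor-classification}]
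The case $p<r$ is covered by Theorem~\ref{thm-main}.
If all signs of $Q$ are equal, then by Ramsey's theorem a large signotope with the same constant sign is a host.

Conversely, let $p\ge r$ and let $Q$ be $(2,p)$-Ramsey with $|Q|>p$.
For $K\in\binom{[p]}{r}$ and an ordered $p$-set $X$, let $X_K$ be the subset of $X$ in the positions $K$.
Color each $p$-subset $X$ of a host by $\sigma(X_K)$.
Since copies preserve the order, we see that for each $K$ the sign $\sigma(X_K)$ is the same for all $X\in\binom{Q}{p}$.

Let $Y=\{y_1<\dots<y_{p+1}\}\subseteq Q$.
The ordered sets $Y\setminus\{y_i\}$ and $Y\setminus\{y_{i+1}\}$ differ only in position $i$.
Hence $\sigma(Ry_i)=\sigma(Ry_{i+1})$ for every $(r-1)$-set $R\subseteq Y\setminus\{y_i,y_{i+1}\}$.
Such exchanges connect all $r$-subsets of $Y$, so $\sigma$ is constant on $\binom{Y}{r}$.
Every $(r+1)$-subset of $Q$ lies in some such $Y$, and so $\sigma$ is constant.
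\end{proof}

A \emph{uniform oriented matroid} of rank $r$ on a finite set $E$ with $|E|\ge r$ is given by an alternating function $\chi\colon(E)_r\to\{-1,1\}$ that satisfies the three-term Grassmann--Pl\"{u}cker condition~\cite[Section~3.6]{blswz99}.
This condition says that for every $S\in(E)_{r-2}$ and all distinct $a,b,c,d$ outside $S$, the signs
\[\chi(S,a,b)\chi(S,c,d),\quad -\chi(S,a,c)\chi(S,b,d),\quad \chi(S,a,d)\chi(S,b,c)\]
are not all equal.
A \emph{copy} is the image of an injection that preserves $\chi$, and the $(k,p)$-Ramsey property is defined as before.
We use the standard fact that every uniform oriented matroid has a uniform extension by one new element, for example a lexicographic extension~\cite[Section~7.2]{blswz99}.

\begin{proof}[Proof of Theorem~\ref{thm-matroids}]
On a linearly ordered set $E$, an alternating function $\chi$ is determined by its restriction $\sigma$ to the increasing $r$-tuples.
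Regard each element as a separate column.
Counting inversions gives $\chi(S,a,b)=\pi_S(a)\pi_S(b)\langle a,b\rangle_S$ for increasing $S$.
The Grassmann--Pl\"{u}cker condition therefore says that the signs
\begin{equation}
\label{eq-GP}
\langle a,b\rangle_S\langle c,d\rangle_S,\quad -\langle a,c\rangle_S\langle b,d\rangle_S,\quad \langle a,d\rangle_S\langle b,c\rangle_S
\end{equation}
are not all equal.
If $\sigma$ is a signotope, this follows from~\eqref{eq-frame} and the identity
\[(\beta-\alpha)(\delta-\gamma)-(\gamma-\alpha)(\delta-\beta)+(\delta-\alpha)(\gamma-\beta)=0.\]
Thus every signotope defines a uniform oriented matroid, as is well known, and the ``if'' part follows from Theorem~\ref{thm-main}.

For the converse, let $M$ be $(2,r-1)$-Ramsey with a host on a set $E$.
Extend the host uniformly by an element $g$, and order $E\cup\{g\}$ arbitrarily with $g$ last.
Color each $T\in\binom{E}{r-1}$ by $\sigma(Tg)$, and let $Y$ be a monochromatic copy of $M$, of color $\eta$.
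Then $\langle a,g\rangle_S=\eta$ for all $S\in\binom{Y}{r-2}$ and $a\in Y\setminus S$.
By~\eqref{eq-GP} with $d=g$, the signs $\langle a,b\rangle_S$, $\langle c,a\rangle_S$, and $\langle b,c\rangle_S$ are not all equal for any distinct $a,b,c\in Y\setminus S$.
This is~\eqref{eq-balanced}, so $\sigma$ is a signotope on $Y$.
\end{proof}

%========================================================================
\section{Proof of Theorem~\ref{thm-predicates}}
\label{sec-predicates}

We start with the upper bound.
Suppose that each of two points $x$ and $y$ has the same predicate values with a point $z$ as with a point $z'$.
Then local consistency forbids the line $xy$ to separate $z$ from $z'$.
We construct a set in which this situation cannot be avoided.
Collision arguments of this kind are familiar from number-on-the-forehead communication; see, for example,~\cite{bgkl03,yangZhang25}.

\begin{lemma}
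\label{lem-farey}
Let $t$ be a positive integer.
For $1\le i<j\le t$, let $q_{ij}$ be the least denominator of a rational number in the open interval $(i/t,j/t)$.
Then $\sum_{i<j}q_{ij}<28t^2$.
\end{lemma}
\begin{proof}
Let $D\ge1$ be an integer.
The fractions with denominators at most $D$ divide $[0,1]$ into closed intervals, which we call \emph{gaps}.
If the endpoints of a gap have reduced denominators $b\le b'$, then its length is $1/(bb')$ and $b+b'>D$~\cite[Chapter~III]{hardyWright}.
So its length is less than $2/(bD)$.
For each $b$, at most $2b$ gaps have an endpoint with denominator $b$.

If $q_{ij}>D$, then $i/t$ and $j/t$ lie in a common gap.
A gap of length $\ell$ that contains $s\ge2$ of the numbers $i/t$ contains $\binom{s}{2}\le(s-1)^2\le t^2\ell^2$ pairs of them.
Hence the number of pairs with $q_{ij}>D$ is at most $t^2\sum_{b\le D}8/(bD^2)$.
Summing over $D$, and using $\sum_{D\ge b}D^{-2}\le2/b$, we get
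\[\sum_{i<j}q_{ij}\le\binom{t}{2}+8t^2\sum_{b\ge1}\frac1b\sum_{D\ge b}\frac1{D^2}\le\frac{t^2}{2}+16t^2\cdot\frac{\pi^2}{6}<28t^2.\qedhere\]
\end{proof}

\begin{lemma}
\label{lem-badSet}
For every positive integer $k$ there is a point set $P$ with $224^2k^4+2k^2$ points that admits no locally consistent function $\Gamma\colon(P)_2\to[k]$.
\end{lemma}
\begin{proof}
Put $K=k^2$, $t=2K$, and $m=224K$.
Let $X$ be the grid $[m]\times[m]$, and let $z_i=(R,Ri/t)$ for $i\in[t]$.
We choose $R$ so large that the following holds: if two points $x,y\in X$ span a line with slope in $(i/t,j/t)$, then $(x,y,z_i)$ and $(x,y,z_j)$ have opposite orientations.
We obtain $P$ by perturbing $X\cup\{z_1,\dots,z_t\}$ to a point set without changing these orientations.
We keep the names of the points, and slopes refer to the unperturbed grid.

Suppose that $\Gamma\colon(P)_2\to[k]$ is locally consistent.
For $i<j$, let
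\[A_{ij}=\{x\in X:\ \Gamma(x,z_i)=\Gamma(x,z_j)\text{ and }\Gamma(z_i,x)=\Gamma(z_j,x)\}.\]
For a fixed $x$, the pair $(\Gamma(x,z_i),\Gamma(z_i,x))$ takes at most $K$ values as $i$ runs through $[2K]$.
A value taken $s$ times accounts for $\binom{s}{2}\ge s-1$ of the sets $A_{ij}$ containing $x$.
So $x$ lies in at least $K$ of these sets, and $\sum_{i<j}|A_{ij}|\ge Km^2$.

On the other hand, if $x$ and $y$ are distinct points of $A_{ij}$, then $\Gamma$ takes the same values on $(x,y,z_i)$ as on $(x,y,z_j)$.
These triples thus have the same orientation, and the slope of $xy$ is not in $(i/t,j/t)$.
This interval contains a fraction $a/q_{ij}$ with $0<a<q_{ij}$.
The linear form $(\xi,\zeta)\mapsto q_{ij}\zeta-a\xi$ takes at most $2mq_{ij}$ values on $X$, and it is injective on $A_{ij}$.
Hence $|A_{ij}|\le 2mq_{ij}$, and Lemma~\ref{lem-farey} gives
\[\sum_{i<j}|A_{ij}|<56mt^2=224mK^2=Km^2,\]
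a contradiction.
\end{proof}

A point set containing the set from Lemma~\ref{lem-badSet} admits no locally consistent function to $[k]$ either.
Therefore $h(k)<224^2k^4+2k^2$.

For the lower bound, we use the binary predicate $\Psi$ with codomain $\{0,1\}$ that encodes the order types of all point sets.
It was constructed in~\cite[Section~4]{bklp17} from a result of Felsner~\cite{felsner97}.
Since $h(k)\ge1$, we may assume that $k\ge8$.
Let $q=\lfloor k/4\rfloor$ and $n=\lfloor q^2/2\rfloor$.

Let $p_0,\dots,p_{n-1}$ be the points of an $n$-point set $P$, listed from left to right.
For $i<j$, write $i+j=\alpha q+\beta$ with $\alpha,\beta\in\{0,\dots,q-1\}$, and set
\[\Gamma_P(p_i,p_j)=(0,\alpha,\Psi_P(p_i,p_j)),\qquad \Gamma_P(p_j,p_i)=(1,\beta,\Psi_P(p_j,p_i)).\]
This predicate takes at most $4q\le k$ values, and it encodes order types because $\Psi$ does.
The two values on a pair $\{p_i,p_j\}$ determine $i+j$.
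The six values on an ordered triple therefore determine the three pairwise sums of its indices, and hence the triple itself.
So $\Gamma_P$ is locally consistent and $h(k)\ge n=\Omega(k^2)$.
This completes the proof of Theorem~\ref{thm-predicates}.

%========================================================================
\section{Final remarks}
\label{sec-final}

%-------------------------------------------------------------------------
\subsection{Ramsey properties of oriented matroids}

The proof of Theorem~\ref{thm-main} shows where pseudolines have an advantage over lines.
A signotope can be placed over any set of columns.
The order type of a point set, in contrast, may restrict the $x$-coordinates of its realizations, so the frames $B^J$ need not be realizable over common vertical lines.
Accordingly, Theorem~\ref{thm-main} makes no claim about hosts that are point sets.

Theorem~\ref{thm-matroids} concerns colorings of $(r-1)$-tuples.
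For smaller tuples, further oriented matroids may be Ramsey.
Our construction does not cover them, since Lemma~\ref{lem-sweep} relies on the linear order of the columns.

\begin{problem}
Is every acyclic uniform oriented matroid of rank at least $4$ a $(2,2)$-Ramsey oriented matroid?
\end{problem}

Our hosts are very large because of the Hales--Jewett theorem.
Reasonable bounds on the size of the smallest host would be of interest already for $r=3$.

%-------------------------------------------------------------------------
\subsection{The growth rate of $h$}

Theorem~\ref{thm-predicates} determines $\log h(k)$ up to a factor of two.
There may be room for improvement on both sides.
The predicate in the lower bound uses no geometry to achieve local consistency, while the upper bound uses local consistency only for triples that share two points.

\begin{problem}
Does $\log h(k)/\log k$ converge, and if so, to which number in $[2,4]$?
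\end{problem}

\end{document}
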